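\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\MM}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\bV}{\overline{\mathcal V}}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Li}{Li}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[The Hodge defect of a mixed Hodge module]
{The Hodge defect of an arbitrary mixed Hodge module on $\mathbb C^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shrinking identifies the vanishing cycles of a perverse sheaf on $\C^*$
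with one of its cohomology groups. Markarian computed the effect of
shrinking on Hodge structures for Hodge--Tate modules with one singular
point and constant graded pieces. We remove all three hypotheses. For
every mixed Hodge module, the two filtrations on cohomology are obtained
from a single explicit transport matrix: the weights from its expansion
at zero, and the Hodge filtration from its Wiener--Hopf factorization.
The construction commutes with convolution up to a beta factor. Its
unipotent case gives the regularized double shuffle relations at
arbitrary nonzero complex arguments.
\end{abstract}

\maketitle

\section*{Introduction}

Deligne and Terasoma \cite{DT} explained the regularized double shuffle
relations \cite{Rac,IKZ} by multiplicative convolution of perverse
sheaves; see also \cite{EF}. Markarian \cite{Ma1,Ma2,Ma3} gave their
explanation a Hodge-theoretic form. A mixed Hodge module $\MM$ on $\C^*$
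has vanishing cycles $\Phi$, and its extension by $*$ at $0$ and $!$ at
$\infty$ has a single cohomology group $H$. Shrinking is a topological
isomorphism $\varphi:\Phi\to H$ which need not preserve the Hodge
filtration.

In \cite[Theorem~1]{Ma3} the discrepancy, called the Hodge defect, is
shown to be the action of an element of the transport algebra built from
the Drinfeld associator. Its behavior under convolution gives the double
shuffle relations. Three assumptions are made there: $\MM$ is smooth
outside $1$, the weight-graded pieces of the generic variation are
constant, and all Hodge structures involved are Hodge--Tate. The sequel
\cite{Ma4} treats iterated Kummer extensions on $\mathcal M_{0,5}$.

Here we determine the mixed Hodge structure $\varphi^{-1}(H)$ for every
$\MM$ (Theorem~\ref{thm:main}). The role of the transport element is
taken by a meromorphic matrix $\Sigma(s)$, given in closed form by
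variation, monodromy and the canonical map. The weight filtration is
read from the poles and zeros of $\Sigma$ at $s=0$. The Hodge filtration
consists of the values at $0$ of solutions of the Wiener--Hopf problem
for $\Sigma$ with prescribed behavior at infinity. That behavior is
specified by the Brieskorn lattices at the singular points. For a
Lefschetz pencil it is just an order of growth.

A formula of the original shape is impossible in this generality. When
the local monodromies are unipotent, we show that $\Phi$ and $H$ have the
same Hodge numbers if and only if the graded pieces are constant. On
that whole range the defect is an automorphism, and we compute it as a
series of multiple polylogarithms (Theorem~\ref{thm:constant}). For one
singular point this is Markarian's formula.

Finally, for two arbitrary mixed Hodge modules, $\Sigma$ is
multiplicative under convolution and the Brieskorn lattices are
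multiplicative up to a beta factor (Theorem~\ref{thm:convolution}). This
extends the identity of \cite[Subsection~3.3]{Ma3} from which double
shuffle is derived. We do not address whether the double shuffle
relations imply the pentagon equation.

Several ingredients are known. The analytic method is Birkhoff's theory
of difference equations \cite{Bir}, applied to the Mellin transform as in
\cite{LS,Gar}. In the unipotent case our factorization corresponds to
that of multitangent functions \cite{Bou}. The formula for $\Sigma$ is a
multiplicative counterpart of the formula for Stokes matrices in
\cite{DHMS}. Recovering a Hodge filtration from a Brieskorn lattice is
familiar for the Laplace transform \cite{SY}. Our treatment of weights
follows the idea of the Jantzen filtration \cite{BB} (see also
\cite{DY}); the weights of $H$ in the pure $\ell$-adic case are in
\cite[Chapter~16]{Katz}. The local beta factor belongs to Saito's
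Thom--Sebastiani theorem \cite{Sa3}, and degree formulas like
\eqref{eq:degrees} occur in \cite{DS}. For double shuffle relations of
multiple polylogarithms see \cite{Gon,Rac,HMS}.

Section~1 sets up the local data and shrinking. Section~2 computes the
two filtrations and then treats constant graded pieces. Section~3 is
devoted to convolution and the double shuffle relations.

\section{Mixed Hodge modules on $\C^*$}

\subsection{Hodge modules}

Let $\MM$ be an algebraic mixed Hodge module on $\C^*$ with rational
coefficients. Write $M_B$ for its perverse sheaf, $\cM$ for its left
$\mathcal D$-module, and $M=\Gamma(\C^*,\cM)$. Outside a finite nonempty
set $S=\{a_1,\dots,a_n\}$ it is an admissible variation $\mathbb V$. We
index the decreasing Hodge filtration so that $F^p\cM$ restricts to
$F^{p-1}\mathbb V$.

Choose $\omega\in1+i\mathbb R$ such that the spirals
$a_je^{\omega\mathbb R}$ are distinct. Only countably many $\omega$ are
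excluded, and $\omega=1$ is allowed if the $a_j$ have distinct arguments.
Put
\[
z=e^{\omega t},\qquad \partial=\partial_t=\omega z\partial_z,
\qquad \tau=2\pi i/\omega .
\]
Number the points and choose lifts $t_j$ of $a_j$ so that
$\im t_1<\dots<\im t_n<\im(t_1+\tau)$. Let $\ell_j=t_j+\mathbb R$, with
coordinate $x=t-t_j$. Its closed halves $\pm x\ge0$, and their images in
$\C^*$, are denoted by $\ell_j^\pm$. Thus $\ell_j^-$ runs from $0$ to
$a_j$, and $\ell_j^+$ runs from $a_j$ to $\infty$.

Extend $\cM$ to a sheaf $\bM$ on $\PP$ by the Deligne lattices on whose
fibers $z\partial_z$ has eigenvalues in $[0,1)$ at $0$ and in $[-1,0)$ at
$\infty$. Integer translates of these eigenvalues are called
\emph{exponents}. Fix $\delta>0$ such that no exponent lies in
$[-\delta,0)$. The Hodge filtration extends to the two lattices by
subbundles. Let $j_0:\C^*\to\mathbb A^1$ and
$j_\infty:\mathbb A^1\to\PP$ be the inclusions, and set
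\[
H=H(\MM)=H^0(\PP,j_{\infty!}j_{0*}\MM).
\]
We use the following result of Saito
\cite[Theorem~2.14 and Proposition~3.11]{Sa2}. The complex
$[\bM\xrightarrow{\partial}\bM]$, in degrees $-1,0$, computes the
cohomology of $j_{\infty!}j_{0*}\MM$. The hypercohomology of its
subcomplex
\begin{equation}\label{eq:complex}
[F^{p+1}\bM\xrightarrow{\ \partial\ }F^p\bM]
\end{equation}
injects into this cohomology, with image $F^p$.

\subsection{Vanishing cycles}

Fix $j$ and consider the analytic stalk $\cM_{a_j}$. Let $\cM^\alpha$ be
the generalized eigenspace of $N=\partial x$ with eigenvalue
$\alpha\in\Q$. By regularity,
$\cM_{a_j}=\C\{x\}\otimes_{\C[x]}\bigoplus_\alpha\cM^\alpha$, and
$\partial:\cM^{\alpha+1}\to\cM^\alpha$ is bijective for $\alpha\neq0$.
Let $V^\alpha$ be the $\C\{x\}$-span of the $\cM^\beta$ with
$\beta\ge\alpha$. Then $\cM^\alpha=V^\alpha/V^{>\alpha}$ inherits a
filtration $F$. Put
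\[
\Phi_j=\bigoplus_{0\le\alpha<1}\cM^\alpha,
\qquad \Phi=\Phi(\MM)=\bigoplus_j\Phi_j .
\]
Let $\Gamma_N$ be the automorphism of $\Phi$ equal to $\Gamma(1+N)$ where
$\alpha=0$ and to $\Gamma(N)$ where $0<\alpha<1$.

For $m\in\cM^{\alpha+k}$, with $0\le\alpha<1$ and $k\in\mathbb Z$, the
element $\partial^km\in\Phi_j$ is well defined. Set
\begin{equation}\label{eq:local}
\begin{gathered}
\mu_j(m)=s^{-k}\partial^km,\qquad
u_j^+(m)=\Gamma_N\frac{x_+^{N+k-1}}{\Gamma(N+k)}\,\partial^km,\\
u_j^-(m)=\Gamma_Ne^{\pi i(N+k)}\frac{x_-^{N+k-1}}{\Gamma(N+k)}\,
\partial^km .
\end{gathered}
\end{equation}
Recall that the distributions $x_\pm^{\lambda-1}/\Gamma(\lambda)$ are
entire in $\lambda$. The map $\mu_j$ extends termwise to
$\cM_{a_j}\to\Phi_j((s^{-1}))$ and satisfies
$\mu_j(\partial m)=s\mu_j(m)$. The maps $u_j^\pm$ commute with $x$ and
$\partial$, so they extend to $\mathcal D$-linear maps on $\cM_{a_j}$.
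Since $\ell_j$ meets no other singular point, they continue uniquely to
$\mathcal D$-linear maps from $M$ to $\Phi_j$-valued distributions on
$\ell_j$ supported in $\ell_j^\pm$.

\begin{lemma}\label{lem:universal}
Every $\mathcal D$-linear map from $M$ to distributions on $\ell_j$
supported in $\ell_j^\pm$ is the composite of $u_j^\pm$ with a unique
linear form on $\Phi_j$. Applying $u_j^\pm$ and integrating gives an
isomorphism $R\Gamma_c(\ell_j^\pm,M_B)\otimes\C\simeq\Phi_j$.
\end{lemma}

\begin{proof}
We treat the sign $+$, the other being symmetric. Both assertions are
local at $x=0$. The operator $\partial$ is bijective on germs of
distributions supported in $x\ge0$. A $\mathcal D$-linear map is
therefore determined by its restriction to $\Phi_j$, which commutes with
$N$. The generalized $\alpha$-eigenspace of $N$ on these germs is a
single infinite Jordan block, with basis the Taylor coefficients of
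$x_+^{\lambda-1}/\Gamma(\lambda)$ at $\lambda=\alpha$. A $\C[N]$-linear
map into this block is determined by its component along the zeroth basis
vector. For $u_j^+$ that component is the invertible operator $\Gamma_N$.
This proves the first assertion.

By d\'evissage, the second need only be checked on simple germs. Both
sides vanish for $\C\{x\}$. For the module supported at $0$, the map is
integration of a delta function. For $\C\{x\}[x^{-1}]x^\alpha$ with
$\alpha\notin\mathbb Z$, the de Rham complex has zero stalk at $0$, and
$u_j^+$ trivializes the local system on $x>0$.
\end{proof}

The space $\Phi_{j,B}=H^0_c(\ell_j^+,M_B)$ is the Betti vanishing-cycle
space, with nearby fiber on the side $x>0$. The lemma gives the standard
comparison with $\Phi_j$; on the unipotent part the canonical map
corresponds to $\partial$. Thus $F$ on $\Phi$ is Saito's Hodge
filtration, shifted by one on the part with $\alpha\ne0$.

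For $\xi\in\cM^\alpha\subset\Phi_j$, we say that $\xi s^{-k}$ has
\emph{order} $\alpha+k$. The leading term of a series is its term of
least order.

\begin{lemma}[Brieskorn lattice]\label{lem:lattice}
There is a unique $\C[[s^{-1}]]$-lattice $G_j\subset\Phi_j((s^{-1}))$
such that $F^p\cM_{a_j}=\mu_j^{-1}(s^{-p}G_j)$ for $p\ll0$. For every $p$
one has $\mu_j(F^p\cM_{a_j})\subset s^{-p}G_j$. For $0\le\alpha<1$, the
leading terms of order $\alpha$ of elements of $s^{-p}G_j$ span
$F^p\cM^\alpha$.
\end{lemma}

\begin{proof}
The map $\mu_j$ induces a bijection
$\cM_{a_j}/V^1\to\Phi_j((s^{-1}))/s^{-1}\Phi_j[[s^{-1}]]$. For large $k$
we have $F^{-k}\supset V^0$ and $F^{-k-1}=F^{-k}+\partial F^{-k}$. Hence
$F^{-k}=\mu_j^{-1}(s^kC_k)$ for a unique subspace $C_k$ containing
$s^{-k}\Phi_j[[s^{-1}]]$, and $C_{k+1}=C_k+s^{-1}C_k$. This increasing
sequence lies in the lattice generated by its first term, and that term
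has finite codimension in it. So the sequence stabilizes at a lattice
$G_j$.

The second assertion follows from $\partial^kF^p\subset F^{p-k}$. The
third follows from Saito's condition
$\partial^kF^p\cM^\alpha=F^{p-k}\cM^{\alpha-k}$ for $\alpha<1$ and
$k\ge0$ \cite[3.2.1]{Sa1}, applied with $k$ large.
\end{proof}

We write $\mu=(\mu_j)_j$ and $G=\bigoplus_jG_j$.

\subsection{Shrinking}

The following is the version of \cite[Proposition~1]{Ma3} for several
singular points.

\begin{prop}\label{prop:shrinking}
The cohomology of $j_{\infty!}j_{0*}M_B$ is concentrated in degree zero.
Restriction to the $\ell_j^+$ maps it isomorphically onto
$\Phi_B=\bigoplus_j\Phi_{j,B}$. The same holds for every complex perverse
sheaf smooth outside $S$.
\end{prop}

\begin{proof}
The complement of the $\ell_j^+$ in $\mathbb A^1$ is a topological disk
around $0$. On it $j_{0*}M_B$ is smooth outside $0$, so its compactly
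supported cohomology equals its costalk at $0$, which vanishes. Now apply
Lemma~\ref{lem:universal}; its second assertion does not require the
eigenvalues $\alpha$ to be rational, if they are chosen with real part in
$[0,1)$.
\end{proof}

The inverse isomorphism $\varphi:\Phi_B\to H_B$ is called
\emph{shrinking}. Both functors are exact and vanish on modules smooth on
$\C^*$. From now on $H$ also denotes the complexification.

\section{The Hodge defect}

\subsection{Logarithmic realization}

Put $L=\Gamma(\PP,\bM)$ and $F^pL=\Gamma(\PP,F^p\bM)$. We regard
$L\subset M$ as $\C[s]$-modules, with $s$ acting by $\partial$. The
quotient $M/L$ embeds in the polar parts at $0$ and $\infty$, so it is
torsion, with finite-dimensional primary components.

\begin{prop}\label{prop:L}
One has $H^1(\PP,\bM)=0$ and $H=L/sL$. The image of $F^pL$ in $H$ is
$F^pH$, and
\begin{equation}\label{eq:FL}
F^pL=\{m\in L:\mu(m)\in s^{-p}G\}.
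\end{equation}
If $m_i\in F^{p_i}L$ lift a homogeneous basis of $\gr_FH$, then the $m_i$
form a basis of $L$, and the $s^{p_i}\mu(m_i)$ form a basis of $G$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:shrinking}, the complex \eqref{eq:complex} gives
an exact sequence
\[
0\to F^{p+1}L\xrightarrow{s}F^pL\to F^pH\to
H^1(F^{p+1}\bM)\to H^1(F^p\bM)\to0 .
\]
As $F^p\bM=0$ for large $p$, descending induction shows that all these
$H^1$ vanish. Consequently $s$ is injective on $\gr_FL$, with cokernel
$\gr_FH$. So $\gr_FL$ is free on the classes of the $m_i$. It follows that
$L$ is free on the $m_i$, and that $\sum f_im_i$ lies in $F^pL$ exactly
when $\deg f_i\le p_i-p$ for all $i$.

Suppose that $m\in L$ and $\mu(m)\in s^{-p}G$. For large $k$ the section
$s^km$ lies in $F^{p-k}$ at the points of $S$, by
Lemma~\ref{lem:lattice}. Elsewhere $F^{p-k}\bM=\bM$. Thus
$s^km\in F^{p-k}L$, whence $m\in F^pL$. This proves \eqref{eq:FL}.

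If $\sum c_is^{p_i}\mu(m_i)\in s^{-1}G$ with $c_i\in\C$, then
$\sum c_is^{p_i-p}m_i\in F^{p+1}L$ for $p\ll0$, so all $c_i$ vanish. Since
$\dim H=\dim\Phi$, Nakayama's lemma gives the last assertion.
\end{proof}

\subsection{The transport matrix}

The $t$-plane slit along the half-lines $\ell_j^++\mathbb Z\tau$ is simply
connected. Let $\Psi$ be the space of flat sections of $\mathbb V$ on it.
An element $m\in M$ is then a holomorphic $\Psi$-valued function
$\tilde m$ on the slit plane. It satisfies
$\tilde m(t+\tau)=T\tilde m(t)$, where $T^{-1}$ is the monodromy of flat
sections around $z=0$. By regularity it has distributional boundary
values on each $\ell_j$.

There are unique linear maps $\var_j:\Phi_j\to\Psi$ and
$\can_j:\Psi\to\Phi_j$ such that
\begin{equation}\label{eq:canvar}
\begin{split}
\tilde m(t_j+x+i0)-\tilde m(t_j+x-i0)&=\var_ju_j^+(m),\\
u_j^+(m)-u_j^-(m)&=\can_j\tilde m(t_j+x+i0).
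\end{split}
\end{equation}
The first line is an instance of Lemma~\ref{lem:universal}. For the
second, the identity
$x_+^{\lambda-1}-e^{\pi i\lambda}x_-^{\lambda-1}=(x+i0)^{\lambda-1}$ shows
that $u_j^+-u_j^-$ is the boundary value of a holomorphic solution. These
are the variation and the canonical map of $M_B$, with conventions fixed
by \eqref{eq:canvar}.

Define the \emph{transport matrix}, a meromorphic function with values in
$\operatorname{End}\Phi$, by its blocks $\Phi_k\to\Phi_j$:
\begin{equation}\label{eq:Sigma}
\Sigma_{jk}(s)=\delta_{jk}+e^{s(t_j-t_k)}
\can_j\Bigl(\bigl(1-e^{-\tau s}T\bigr)^{-1}-\mathbf 1_{k\le j}\Bigr)\var_k .
\end{equation}
It is holomorphic for $-\delta<\re s<0$ and involves no Hodge data. For
$m\in L$ put
\[
P^\pm(m)(s)=\Bigl(\int u_j^\pm(m)\,e^{-sx}\,dx\Bigr)_j\in\Phi .
\]
Integration by parts shows that $P^\pm$ are $\C[s]$-linear.

\begin{prop}\label{prop:Mellin}
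\begin{enumerate}
\item[(a)] $P^+(m)$ is holomorphic for $\re s>-\delta$, and $P^-(m)$ for
$\re s<0$. At each point $s_0$ of its half-plane, $P^\pm$ induces an
isomorphism $L/(s-s_0)L\to\Phi$. For $P^+$ and $s_0=0$ this is
$\varphi^{-1}$.
\item[(b)] As $s\to\infty$ with $\pm(\re s+\delta/2)\ge0$, there is a
uniform asymptotic expansion $P^\pm(m)\sim\Gamma_Ns^{-N}\mu(m)$. The
branch of $\log s$ is continued from the positive axis through the lower
half-plane.
\item[(c)] $P^-=\Sigma P^+$ for $-\delta<\re s<0$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\tilde m$ and its derivatives are $O(e^{-\delta x})$ as
$x\to+\infty$, and grow at most polynomially as $x\to-\infty$. This gives
convergence.

The complex $[\bM\xrightarrow{\partial-s_0}\bM]$ has zeroth
hypercohomology $L/(s-s_0)L$. On the polar parts at $0$, and on the
graded pieces of the lattice at $\infty$, the eigenvalues of $\partial$
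are $\omega\alpha$ with $\alpha$ a negative exponent. On the lattice at $0$
and the polar parts at $\infty$ they are $\omega\alpha$ with $\alpha\ge0$.
Hence the complex represents the extension $j_{\infty!}j_{0*}$ of
$\cM e^{-s_0t}$ if $\re s_0>-\delta$, and its extension
$j_{\infty*}j_{0!}$ if $\re s_0<0$.

In the first case $P^+(s_0)$ is the restriction map of
Proposition~\ref{prop:shrinking}. Indeed, near $\infty$ one has
$m=(\partial-s_0)m_1$ with $m_1$ an analytic section of the lattice.
Cutting off $m_1$ gives a compactly supported representative with the
same integral. The second case follows by exchanging $0$ and $\infty$.
This proves (a).

Part (b) is Watson's lemma. The Laplace transforms of
$x_+^{\lambda-1}/\Gamma(\lambda)$ and
$e^{\pi i\lambda}x_-^{\lambda-1}/\Gamma(\lambda)$ both equal $s^{-\lambda}$
on the stated branch. Subtracting from $u_j^\pm(m)$ enough terms
\eqref{eq:local}, cut off away from $0$, leaves a function with any
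prescribed number of continuous derivatives. Repeated integration by
parts bounds its transform.

For (c), let $X_j$ be the integral of $\tilde m\,e^{-st}dt$ along the upper
side of $\ell_j$, and $X_0$ the integral along the lower side of $\ell_1$.
Cauchy's theorem and \eqref{eq:canvar} give
\begin{gather*}
X_j-X_{j-1}=e^{-st_j}\var_jP_j^+,\qquad X_n=e^{-\tau s}TX_0,\\
P_j^+-P_j^-=e^{st_j}\can_jX_j .
\end{gather*}
Eliminating the $X_j$ yields \eqref{eq:Sigma}.
\end{proof}

In particular $P^\pm$ extend to $M\otimes_{\C[s]}\C(s)$, with values in
meromorphic functions on $\C$. By (a), $L$ consists of those elements for
which both $P^+$ and $P^-$ are holomorphic in their respective
half-planes.

\subsection{The two filtrations}

Let $\mathscr L$ be the space of holomorphic functions
$f:\{\re s>-\delta\}\to\Phi$ with the following properties:
\begin{itemize}
\item $\Sigma f$ extends holomorphically to $\re s<0$;
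\item $f$ has polynomial growth on $\re s\ge-\delta/2$, and $\Sigma f$ has
polynomial growth on $\re s\le-\delta/2$.
\end{itemize}
These are the solutions of the Wiener--Hopf problem for $\Sigma$. Put also
\[
\Lambda=\sum_ws^w\,\Phi(W_w\MM)[[s]]\ \subset\ \Phi((s)).
\]

\begin{theorem}\label{thm:main}
Let $\MM$ be any mixed Hodge module on $\C^*$. Every $f\in\mathscr L$ has
an asymptotic expansion $f\sim\Gamma_Ns^{-N}\hat f$ with
$\hat f\in\Phi((s^{-1}))$, and
\begin{align}
\varphi^{-1}(F^pH)&=\{f(0):\ f\in\mathscr L,\ \hat f\in s^{-p}G\},
\label{eq:F}\\
\varphi^{-1}(W_kH)&=\{f(0):\ f\in\Phi[[s]],\ \Sigma f\in s^{-k}\Lambda\}.
\label{eq:W}
\end{align}
\end{theorem}

\begin{proof}
\emph{The Hodge filtration.}
View $P^\pm$ as matrices in the basis $m_i$. By Propositions~\ref{prop:L}
and~\ref{prop:Mellin}, they and their inverses are holomorphic and of
polynomial growth on $\pm(\re s+\delta/2)\ge0$. For $f\in\mathscr L$, the
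functions $(P^+)^{-1}f$ and $(P^-)^{-1}\Sigma f$ agree on the common strip.
They define an entire function of polynomial growth, that is, a
polynomial. So $P^+:L\to\mathscr L$ is bijective. If $f=P^+(m)$, then
$\hat f=\mu(m)$ and $f(0)=\varphi^{-1}[m]$. Now \eqref{eq:F} follows from
Proposition~\ref{prop:L}.

\emph{The weight filtration.}
Let $\mathbb L_r$ be the logarithm variation of rank $r$ on $\C^*$. Its
$\mathcal D$-module is $(\mathcal O[s]/s^r)e^{-st}$, its graded pieces are
$\Q(0),\dots,\Q(r-1)$, and a nonzero constant multiple of $s$ is a
morphism $\mathbb L_r\to\mathbb L_r(-1)$. For $b,b'\in\{*,!\}$ put
\[
\hH_{bb'}=\varprojlim_r
H^0\bigl(\PP,j_{\infty b'}j_{0b}(\MM\otimes\mathbb L_r)\bigr)_{\C}.
\]
Deligne's splitting of the weight filtration makes these into completed
graded modules, with $\deg s=-2$. The natural maps between them are
graded. They become isomorphisms after inverting $s$, because the
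boundary terms are killed by a fixed power of $s$.

We have $\hH_{*!}=L\otimes\C[[s]]$, and $P^+$ identifies it with
$\Phi[[s]]$. By Proposition~\ref{prop:Mellin}(a) with $0$ and $\infty$
exchanged, $P^-$ identifies $\hH_{!*}$ with $\Phi[[s]]$. Under $P^-$ the
lattice $\Lambda$ therefore corresponds to the graded lattice
$\hat\Lambda=\sum_ws^w\hH_{!*}(W_w\MM)$. The right side of \eqref{eq:W}
corresponds to the image of $\hH_{*!}\cap s^{-k}\hat\Lambda$ in $H$. It is
thus enough to prove the following statement.
\begin{equation}\label{eq:claim}
\parbox{0.8\textwidth}{The module $\hH_{*!}$ has a homogeneous basis $e_i$,
of degrees $k_i$, such that the $s^{k_i}e_i$ form a basis of
$\hat\Lambda$.}
\end{equation}

Suppose first that $\MM$ is pure of weight $w$. Its constant summand does
not contribute, so we remove it. All four extensions of $\MM$ then have
cohomology only in degree zero. Thus the four modules $\hH_{bb'}$ are
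free, and reduce modulo $s$ to these cohomology groups. The
Mayer--Vietoris sequence gives
\[
\hH_{!!}=\hH_{*!}\cap\hH_{!*},\qquad \hH_{**}=\hH_{*!}+\hH_{!*}.
\]
Choose a homogeneous basis $e_i$ of $\hH_{*!}$ such that the $s^{d_i}e_i$
form a basis of $\hH_{!*}$. We must show that $\deg e_i=w+d_i$.

If $d_i=0$, then $e_i$ has nonzero image in both $H^0_c(\C^*,\MM)$ and
$H^0(\C^*,\MM)$. These have weights $\le w$ and $\ge w$, so $\deg e_i=w$.

The $e_i$ with $d_i>0$ generate Jordan blocks of lengths $d_i$ whose
direct sum is $\hH_{*!}/\hH_{!!}$. This quotient is the limit of the
cokernels of logarithmic monodromy at $0$ on $\mathbb V\otimes\mathbb L_r$.
As in \cite{Bei}, it is the unipotent nearby-cycle space of $\mathbb V(-1)$,
with $s$ acting as a nonzero multiple of logarithmic monodromy. Its weight
filtration is the monodromy filtration centered at $w+1$. Hence
$\deg e_i=(w+1)+(d_i-1)$.

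If $d_i<0$, the same argument at $\infty$ gives $\deg(s^{d_i}e_i)=w-d_i$,
and again $\deg e_i=w+d_i$.

For mixed $\MM$, use induction on the length of its weight filtration. Let
$w$ be the top weight. The sequence
$0\to W_{w-1}\MM\to\MM\to\gr^W_w\MM\to0$ induces exact sequences on both
$\hH_{*!}$ and $\hat\Lambda$. Let $e_i$ be a basis as in \eqref{eq:claim}
for the subobject. A vector of degree $k$ in such a basis for the quotient
has lifts $e\in\hH_{*!}$ and $e'\in s^{-k}\hat\Lambda$, both of degree $k$.
Their difference is a combination of vectors $s^le_i$ with $k_i-k=2l$. If
$l\ge0$, such a vector lies in $\hH_{*!}$. If $l<0$, it lies in
$s^{-k}\hat\Lambda$, which contains $s^{2l}e_i$. We can therefore adjust the
two lifts so that they coincide. This proves \eqref{eq:claim}.
\end{proof}

Suppose, for example, that $\gr_F\Phi$ is concentrated in one degree $p_0$.
This holds for the middle direct image of a Lefschetz pencil.
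Lemma~\ref{lem:lattice} then gives $G=s^{p_0}\Phi[[s^{-1}]]$, and the
condition in \eqref{eq:F} reads $s^Nf=O(s^{p_0-p})$. The Hodge filtration
is thus computed from the critical values and the Picard--Lefschetz data
alone.

In general $G$ is computed from a finite jet of the Hodge filtration at
$S$. Given the perverse sheaf, however, it carries no more information
than the Hodge filtration on $\Phi$.

\begin{prop}
Let $h:M_B\otimes\C\to M'_B\otimes\C$ be a morphism between the complex
perverse sheaves of two mixed Hodge modules. If $\Phi(h)$ preserves $F$,
then it maps $G$ into $G'$, and $H(h)$ preserves $F$.
\end{prop}

\begin{proof}
By the six operations, $K=\operatorname{Hom}(M_B,M'_B)$ has a mixed Hodge
structure for which evaluation $K\otimes\MM\to\MM'$ is a morphism of mixed
Hodge modules. So $K\to\operatorname{Hom}(\Phi,\Phi')$ is strict for $F$,
and $\Phi(h)=\Phi(h_0)$ for some $h_0\in F^0K_{\C}$. The map $h_0$ is a
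filtered map of $\mathcal D$-modules. The assertions follow from the
naturality of $\mu$ and $\varphi$.
\end{proof}

\subsection{Constant graded pieces}

We first solve a difference equation. Consider finite-dimensional spaces
$E$ and $\Phi_j$, with maps
\[
N_0:E\to E,\qquad c_j:E\to\Phi_j,\qquad v_j:\Phi_j\to E,
\]
such that all sufficiently long products of $N_0$ and the $v_jc_j$ vanish.
On $\Phi=\bigoplus\Phi_j$ put $N=\bigoplus c_jv_j$ and $Z=\bigoplus a_j$.
Let $y_{l,b}$ be the sum of the blocks $-c_j(-N_0)^{l-1}v_k$ with
$a_k/a_j=b$, and put
\[
B(\sigma)=1-c(\sigma+N_0)^{-1}v=1+\sum_{l\ge1,\ b}y_{l,b}\,\sigma^{-l}.
\]

Define multiple polylogarithms as iterated integrals from $0$ to $1$ along
the spiral $w=e^{\omega x}$, $x<0$, with the leftmost form nearest to $0$:
\[
\Li_{l_1,\dots,l_r}(b_1,\dots,b_r)=(-1)^r\reg\int
\frac{dw}{w-\beta_1}\Bigl(\frac{dw}w\Bigr)^{l_1-1}\cdots
\frac{dw}{w-\beta_r}\Bigl(\frac{dw}w\Bigr)^{l_r-1}.
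\]
Here $\beta_i=(b_i\cdots b_r)^{-1}$, and $\reg$ takes the constant term in
$\log(1-w)$ as the endpoint $w$ tends to $1$. Set
\begin{equation}\label{eq:A}
\mathcal A=1+\sum\Li_{l_1,\dots,l_r}(b_1,\dots,b_r)\,
y_{l_1,b_1}\cdots y_{l_r,b_r}.
\end{equation}
In a nonzero term each $\beta_i$ is a ratio $a_j/a_k$, so it does not lie
on the open path.

\begin{lemma}\label{lem:difference}
There is a unique holomorphic $\operatorname{End}\Phi$-valued function $Y$
on $\re(\omega\sigma)\ge0$ such that
\begin{equation}\label{eq:difference}
ZY(\sigma-1)Z^{-1}=B(\sigma)Y(\sigma),\qquad
Y(\sigma)\sigma^{-N}=1+O(|\sigma|^{-1/2})\quad(\sigma\to\infty).
\end{equation}
Its value at zero is $\mathcal A\,\Gamma(1-N)^{-1}$.
\end{lemma}

\begin{proof}
For two solutions, $D=Y_1^{-1}Y_2-1$ tends to zero in a closed half-plane
and satisfies $D_{jk}(\sigma)=(a_j/a_k)D_{jk}(\sigma-1)$. So $D_{jk}$ is a
Fourier series in the exponentials $e^{\lambda\sigma}$ with
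$e^\lambda=a_j/a_k$. Each term equals
$\int_0^1D_{jk}(\sigma+y)e^{-\lambda y}dy$, and therefore tends to zero. A
nonzero exponential cannot do so at both ends of a line. Hence $D=0$.

For existence, fix $k$. Let $g_k$ be the solution on $\ell_k^-$ of
\[
dg_k=\Bigl(N_0\frac{dz}z-\sum_jv_jc_j\frac{dz}{z-a_j}\Bigr)g_k,
\qquad g_k\cdot(1-z/a_k)^{v_kc_k}\to1\quad(z\to a_k).
\]
Extend $g=g_kv_k$ and $\eta=(1-z/a_k)^{-c_kv_k}$ by zero to $\ell_k$, and put
$h_j=z(z-a_j)^{-1}c_jg$. Away from $a_k$ we have $h_k=-z\partial_z\eta+r$,
where $r$ has only logarithmic singularities at $a_k$. We use this formula
to define $h_k$ as a distribution. Since $g-v_k\eta$ is continuous at $a_k$,
the equations
\[
z\partial_zg=N_0g-\sum_jv_jh_j,\qquad (1-a_j/z)h_j=c_jg
\]
hold as distributions.

Put $\hat h_{jk}(\sigma)=\int h_j\,(z/a_k)^\sigma dz/z$, which converges for
$\re(\omega\sigma)>-1$. Transforming the two equations and eliminating $g$
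shows that $\hat h$ satisfies the difference equation. The term
$-z\partial_z\eta$ contributes
$\Gamma(1+\sigma)\Gamma(1-N)/\Gamma(1+\sigma-N)$. The other terms contribute
$O(|\sigma|^{-1}\log^d|\sigma|)$ for some $d$. Thus
$Y=\hat h\,\Gamma(1-N)^{-1}$ solves \eqref{eq:difference}. Finally,
\[
\hat h_{jk}(0)=\delta_{jk}+
c_j\Bigl(\reg\int_{\ell_k^-}g_k\frac{dz}{z-a_j}\Bigr)v_k .
\]
Expanding $g_k$ in iterated integrals turns this into \eqref{eq:A}.
\end{proof}

\begin{theorem}\label{thm:constant}
\begin{enumerate}
\item[(a)] Suppose that $\mathbb V$ has unipotent monodromy at $0$, $\infty$
and the points of $S$, and let $\bV$ be its canonical extension to $\PP$.
Then
\begin{equation}\label{eq:degrees}
\dim F^pH-\dim F^p\Phi=\deg\gr_F^{p-1}\bV .
\end{equation}
These numbers all vanish if and only if $\gr^W\mathbb V$ is constant.
\item[(b)] Suppose that $\gr^W\mathbb V$ is constant. There is a natural
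isomorphism $\rho:\Phi\to H$ of complex spaces filtered by $F$ and $W$,
equal to $\varphi$ on $\gr^W$. The defect $\mathcal G=\rho^{-1}\varphi$ is
\begin{equation}\label{eq:defect}
\mathcal G=\mathcal A\;\omega^N\,\frac{\sin\pi N}{\pi N},
\end{equation}
where $\mathcal A$ is formed from the gluing data \eqref{eq:gluing} below.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Both sides of \eqref{eq:degrees} are additive in $\MM$ and vanish on
modules supported in $S$. We may therefore take $\MM$ to be the
$*$-extension of $\mathbb V$. Then
$\dim F^p\Phi=n\operatorname{rk}F^{p-1}\bV$, and $F^pH$ is the only
cohomology of
\[
[F^p\bV(-\infty)\longrightarrow F^{p-1}\bV(S-\infty)].
\]
Riemann--Roch gives \eqref{eq:degrees}.

If all these degrees vanish, so does each $\deg F^p\bV$. This number is the
sum of the corresponding degrees for the pure graded pieces. For a
polarized variation with unipotent local monodromy one has $\deg F^p\ge0$,
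with equality only if $F^p$ is flat \cite{Pet}. The graded pieces are
therefore unitary. Their local monodromies, being also unipotent, are
trivial, so the graded pieces are constant. The converse is clear.

(b) Let $V^0\bM\supset V^1\bM=\bV(-\infty)$ be the subsheaves defined by $V^0$
and $V^1$ at the points of $S$. The equality respects the Hodge filtrations
\cite[3.2]{Sa1}, and the quotient is $\Phi$. Every $F^p\bV$ is an iterated
extension of trivial bundles, so $F^p\bV(-\infty)$ has no cohomology. Hence
$\Gamma(V^0\bM)\to\Phi$ is a filtered isomorphism. Denote its inverse by
$\mathbf m:\Phi\to L$, and put $\rho=\mathbf m\bmod s$.

Each $\gr^W_w\MM$ is the sum of a constant module and a module supported in
$S$. On the first both $\Phi$ and $H$ vanish, and on the second
$\rho=\varphi$. By exactness, $W_w\Phi=\Phi(W_w\MM)$ and $W_wH=H(W_w\MM)$, and
$\rho$ is an isomorphism agreeing with $\varphi$ on $\gr^W$. It maps
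$F^p\Phi$ into $F^pH$, and onto it by (a).

Put $E=\Gamma(\bV)\subset M$. For $e\in E$, let $c_je$ be the class of
$z\partial_ze$ in $\Phi_j$. Comparison of poles shows that the equations
\begin{equation}\label{eq:gluing}
(z/a_j-1)\,\mathbf m(\xi)=v_j\xi\quad(\xi\in\Phi_j),\qquad
z\partial_ze=-N_0e+\sum_j\frac z{a_j}\,\mathbf m(c_je)
\end{equation}
define maps $v_j:\Phi_j\to E$ and $N_0:E\to E$. We have $c_jv_j=N$ on $\Phi_j$.
The operators $N_0$ and $v_jc_j$ vanish on the pure graded pieces, so their
long products vanish.

Put $\mathbf P(\sigma)=P^+(\mathbf m(\cdot))(\omega\sigma)$, and let $J(\sigma)$
be the restriction of $P^+(\omega\sigma)$ to $E$. Applying $P^+$ to
\eqref{eq:gluing} gives
\[
Z\mathbf P(\sigma-1)Z^{-1}-\mathbf P(\sigma)=J(\sigma)v,\qquad
J(\sigma)(\sigma+N_0)=Z\mathbf P(\sigma-1)Z^{-1}c .
\]
Therefore $\mathbf P(\sigma)=Z\mathbf P(\sigma-1)Z^{-1}B(\sigma)$. By
Proposition~\ref{prop:Mellin}, the function
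$\mathbf P^{-1}\Gamma(1+N)\omega^{-N}$ satisfies \eqref{eq:difference}. Since
$\mathcal G=\mathbf P(0)^{-1}$, Lemma~\ref{lem:difference} and the reflection
formula give \eqref{eq:defect}.
\end{proof}

For instance, let $\MM$ come from a Lefschetz elliptic surface over $\PP$ with
$12d$ nodal fibers, all lying over $\C^*$. Then $F^2\Phi=0$ and
$\dim F^2H=d$. No automorphism of $\Phi$ relates the two filtrations, but
Theorem~\ref{thm:main} applies.

If $\Phi$ is Hodge--Tate in (b), then $\rho$ is the map defined by the Hodge
splittings, so $\mathcal G$ is the Hodge defect in the sense of \cite{Ma3}.
Take moreover $S=\{1\}$ and $\omega=1$. In \cite{Ma3} the nearby fiber lies on
the side $x<0$, which replaces $\mathcal G$ by
\[
\mathcal Ge^{-\pi iN}=\mathcal A\,\frac{1-e^{-2\pi iN}}{2\pi iN}.
\]
In the notation of that paper the two factors are $R(A(-e_0,-e_1)_Y)$ and
$R(U(e_1))$. This recovers \cite[Theorem~1]{Ma3}.

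\section{Double shuffle relations}

\subsection{Multiplicative convolution}

Let $\MM,\MM'$ be arbitrary mixed Hodge modules on $\C^*$, and put
\[
\MM''=\mathcal H^0\operatorname{mult}_*(\MM\boxtimes\MM').
\]
Primes distinguish the objects attached to the three modules. The module
$\MM''$ is smooth outside $S''=SS'$, and we choose $\omega$ for this set. We
use two standard facts. First, $M''=M\otimes_{\C[s]}M'$, with $z$ acting
diagonally \cite{LS}. Second, the other cohomology modules of the direct
image, and those of the cone of
$\operatorname{mult}_!\to\operatorname{mult}_*$, are smooth on $\C^*$
\cite{GL}, \cite[Chapter~2]{Katz}. They are killed by $\Phi$, $H$ and $L$, so
the results below apply equally to the $!$-convolution used in \cite{Ma3}.

For $a\in S$ and $a'\in S'$, convolution of distributions in $x$ gives
$\mathcal D$-linear maps $m\otimes m'\mapsto u_a^\pm(m)*u_{a'}^\pm(m')$ on
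$M''$, supported on $\ell^\pm_{aa'}$. By Lemma~\ref{lem:universal} they factor
through $u^\pm_{aa'}$. We obtain linear maps
$\kappa^\pm:\Phi''\to\Phi\otimes\Phi'$ satisfying
\begin{equation}\label{eq:product}
\kappa^\pm P^\pm(m\otimes m')=P^\pm(m)\otimes P^\pm(m').
\end{equation}
The maps $P^\pm$ are generically invertible on the modules localized to
$\C(s)$, so $\kappa^\pm$ are isomorphisms. The description of $L$ following
Proposition~\ref{prop:Mellin} then gives
\begin{equation}\label{eq:Lproduct}
L''=L\otimes_{\C[s]}L'\quad\text{inside }M''\otimes\C(s).
\end{equation}

The map $\kappa=\kappa^+$ is rational. Indeed, $u_a^+$ is the de Rham form of
the morphism $M_B|_{\ell_a^+}\to\Phi_{a,B}\otimes\Q_{x>0}[1]$ inducing the
identity on $H^0_c$. Convolution of distributions is the direct image of the
external product of two such morphisms under the proper map
$\ell_a^+\times\ell_{a'}^+\to\ell_{aa'}^+$. We use $\kappa$ to identify
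$\Phi''$ with $\Phi\otimes\Phi'$.

\subsection{Beta factor}

On $\Phi\otimes\Phi'$, write $N$ and $N'$ for the operators of the two factors.
Let $\epsilon$ be the projector onto the sum of the generalized eigenspaces of
$N+N'$ with eigenvalue at least $1$.

\begin{theorem}\label{thm:convolution}
One has $N''=N+N'-\epsilon$ and
\[
\Sigma''=\Sigma\otimes\Sigma',\qquad
G''=\mathcal B\,s^{-\epsilon}(G\otimes G'),\qquad
\text{where }\ \mathcal B=\frac{\Gamma_N\Gamma_{N'}}{\Gamma_{N''}} .
\]
The map $\varphi''(\varphi\otimes\varphi')^{-1}:H\otimes H'\to H''$ is an
isomorphism of mixed Hodge structures. If $\gr^W\mathbb V$ and
$\gr^W\mathbb V'$ are constant, then
\begin{equation}\label{eq:defectproduct}
\mathcal G''=\frac{\Gamma(1+N)\Gamma(1+N')}{\Gamma(1+N+N')}\,
(\mathcal G\otimes\mathcal G').
\end{equation}
\end{theorem}

\begin{proof}
Take asymptotic expansions in \eqref{eq:product}. For either sign we get an
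identity of formal series in powers of $s$ and $\log s$:
\[
\kappa^\pm\Gamma_{N''}s^{-N''}\mu''(m\otimes m')
=\Gamma_Ns^{-N}\mu(m)\otimes\Gamma_{N'}s^{-N'}\mu'(m').
\]
The vectors $\mu''(m\otimes m')$ span $\Phi''((s^{-1}))$. Hence
$\kappa^-=\kappa^+$, and Proposition~\ref{prop:Mellin}(c) gives
$\Sigma''=\Sigma\otimes\Sigma'$. Replacing $\log s$ by $\log s+2\pi i$ shows
that $e^{2\pi iN''}=e^{2\pi i(N+N')}$. The eigenvalues of $N''$ lie in $[0,1)$,
so $N''=N+N'-\epsilon$, and
\begin{equation}\label{eq:muproduct}
\mu''(m\otimes m')=\mathcal B\,s^{-\epsilon}\bigl(\mu(m)\otimes\mu'(m')\bigr).
\end{equation}

Let $K=\varphi''(\varphi\otimes\varphi')^{-1}$. It is rational, and by
\eqref{eq:product} it is the reduction of \eqref{eq:Lproduct} modulo $s$.

Consider first the weights. For pure factors of weights $w,w'$, the image of
$\mathcal H^0\operatorname{mult}_!$ in $\MM''$ is pure of weight $w+w'$, and its
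cokernel is smooth. Exactness and naturality of $\kappa$ give, for mixed
factors,
\[
\Phi(W_w\MM'')=\sum_i\Phi(W_i\MM)\otimes\Phi(W_{w-i}\MM').
\]
Thus $\Lambda''=\Lambda\otimes\Lambda'$. By elementary divisors, choose a basis
$f_i$ of $\Phi[[s]]$ such that the $s^{k_i}\Sigma f_i$ form a basis of $\Lambda$.
Formula \eqref{eq:W} says that $\varphi^{-1}W_kH$ is spanned by the $f_i(0)$ with
$k_i\le k$. The tensor product of such bases for $\MM$ and $\MM'$ is such a basis
for $\MM''$. So $K$ is an isomorphism for $W$.

Now let $m\in F^pL$ and $m'\in F^{p'}L'$. On $\C^*_z\times\PP_w$, the relative form
$m(w)m'(z/w)\,dw/w$ is logarithmic along $w=0,\infty$. It lies in $F^{p+p'}$ of
the relative de Rham complex, with our indexing. Hence
$m\otimes m'\in F^{p+p'}\cM''$. By Lemma~\ref{lem:lattice} and \eqref{eq:FL}, the
corresponding element of $L''$ lies in $F^{p+p'}L''$. Thus $K$ maps $F^p$ into
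$F^p$.

For any rational mixed Hodge structure,
$2\sum p\dim\gr_F^p=\sum k\dim\gr^W_k$. This sum is the same on the two sides of
$K$, so each inclusion $K(F^p)\subset F^p$ is an equality. The products
$m_i\otimes m'_{i'}$ therefore satisfy the hypothesis of
Proposition~\ref{prop:L}. Together with \eqref{eq:muproduct}, this gives the
formula for $G''$.

Finally, suppose that the graded pieces are constant. The same is true for
$\MM''$, since the convolution of constant or punctual modules is constant or
punctual. Now $\epsilon=0$, and \eqref{eq:muproduct} shows that
$\mathbf m\otimes\mathbf m'=\mathbf m''\mathcal B$. Applying $P^+$ at $s=0$ gives
$(\mathcal G\otimes\mathcal G')^{-1}=(\mathcal G'')^{-1}\mathcal B$, which is
\eqref{eq:defectproduct}.
\end{proof}

\subsection{Multiple polylogarithms}

We finish with the coefficient form of \eqref{eq:defectproduct}. Let
$\Xi\subset\C^*$ be a subgroup with $\Xi\cap e^{\omega\mathbb R}=\{1\}$. Every
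countable subgroup admits such an $\omega$. Regard \eqref{eq:A} as a series in
free variables $y_{l,b}$, where $l\ge1$ and $b\in\Xi$. Its coefficients are
regularized iterated integrals along one path, so they satisfy the shuffle
relations. The harmonic coproduct is
\[
\Delta_*y_{l,b}=y_{l,b}\otimes1+1\otimes y_{l,b}
+\sum_{l'+l''=l,\ b'b''=b}y_{l',b'}\otimes y_{l'',b''}.
\]

\begin{cor}[Double shuffle relations]
The series $\mathcal A\,\Gamma(1+y_{1,1})^{-1}$ is group-like for $\Delta_*$.
\end{cor}

\begin{proof}
Consider finite-dimensional nilpotent representations
$\Phi=\bigoplus_{a\in\Xi}\Phi_a$ in which $y_{l,b}\Phi_{ab}\subset\Phi_a$, and
$y_{l,b}=0$ for $l$ greater than some $d$. They detect the coefficient of every
word.

Each of them comes from data as in Lemma~\ref{lem:difference}. Take $E=\Phi^d$,
let $v$ be the inclusion of the first summand, let $-N_0$ be the shift, and let
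$c$ act on the $l$-th summand by $-\sum_by_{l,b}$. Then $N=-y_{1,1}$, so our
series acts by $Y(0)$.

The tensor product of two such representations, formed with $\Delta_*$, has data
$B\otimes B'$, $Z\otimes Z'$ and $N+N'$. By uniqueness in
Lemma~\ref{lem:difference}, its solution is $Y\otimes Y'$. Evaluation at
$\sigma=0$ proves the assertion.
\end{proof}

No condition on the absolute values of the arguments is needed. For $\Xi=\{1\}$,
reversing words gives \cite[Theorem~2]{Ma3}.

\end{document}
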